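\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[An elementary proof of the edge fixity theorems]{An elementary proof of the edge fixity theorems for vertex-transitive graphs of small valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Barbieri, Grazian and Spiga, of the finite connected $3$-valent vertex-transitive graphs and $4$-valent vertex- and edge-transitive graphs in which some non-identity automorphism fixes more than a third of the edges. The proof is self-contained, and needs neither the classification of finite simple groups nor a computer. We also show that the constant $1/3$ cannot be lowered in valency $4$.
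\end{abstract}

\maketitle

\section{Introduction}

Barbieri, Grazian and Spiga~\cite{BGS}, answering a question of Poto\v{c}nik and Spiga~\cite{PSa}, have shown that automorphisms of highly symmetric graphs of valency $3$ or $4$ very rarely fix more than a third of the edges. In this paper we prove their two theorems from first principles.

\begin{teo}\label{main4}
Suppose that a non-identity automorphism of a finite connected $4$-valent vertex- and edge-transitive graph $\Gamma$ fixes more than $1/3$ of the edges. Then $\Gamma$ is isomorphic to
\begin{enumerate}
\item the complete graph $K_5$, or
\item a Praeger-Xu graph $C(r,s)$ with $3s<2r-3$.
\end{enumerate}
\end{teo}

\begin{teo}\label{main3}
Suppose that a non-identity automorphism of a finite connected $3$-valent vertex-transitive graph $\Gamma$ fixes more than $1/3$ of the edges. Then $\Gamma$ is isomorphic to a Split Praeger-Xu graph $SC(r,s)$ with $3s<2r-2$.
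\end{teo}

The two families are defined in Section~\ref{players}, where we also see that the conditions on $r$ and $s$ are exact. In the arXiv version of~\cite{BGS}, which is the one we refer to, the condition in Theorem~\ref{main3} is printed as $3s<2r-3$. This is a slip, as $SC(3,1)$ shows (Remark~\ref{slip}); we claim no priority for its correction. It is also conjectured in~\cite{BGS} that, up to small exceptions, $1/3$ can be replaced by $1/4$ in Theorem~\ref{main4}. Remark~\ref{sharp} shows that no constant below $1/3$ will do.

The proof in~\cite{BGS} is an induction on normal quotients. It rests on a bound for the minimal degree of transitive groups whose stabilizers are $2$-groups~\cite{PSb}, and hence on the classification of finite simple groups. It also uses results from~\cite{PSa}, the amalgams listed in~\cite{Pot}, classifications of graphs of small girth, and computer searches through censuses. The related theorems on fixed vertices~\cite{PSa} and, very recently, on base size~\cite{BSS} depend on the classification of finite simple groups as well.

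We use none of these results. Unless $\Gamma$ is $2$-arc-transitive, both theorems concern a $3$-valent graph with an invariant complete matching, whose complement is a union of cycles of the same length $k$. When $k\ne4$, conjugating one reflection of such a cycle by another shows that a short alternating walk cannot leave the fixed vertices of an automorphism and come back (Lemma~\ref{key}). As a consequence, a random alternating walk of a suitable length ends at a fixed vertex with probability $0$ if it starts at a fixed vertex, and with probability at most $1/2$ otherwise. The proportion $\varphi$ of fixed vertices thus satisfies $\varphi\le(1-\varphi)/2$, which is where $1/3$ comes from. When $k=4$, the graph can be halved, and the Praeger-Xu graphs appear by induction.

We have not found Lemmas~\ref{key} and~\ref{count} in the literature. The other ingredients are adapted from known arguments, and we include their proofs. Splitting is due to Poto\v{c}nik, Spiga and Verret~\cite{PSV}, and the halving is a version of the operator $\mathrm{Al}$ of Maru\v{s}i\v{c} and Nedela~\cite{MN}. The extension of arcs in Lemmas~\ref{regular} and~\ref{twoarc} is Tutte's~\cite{Tut}. Lemma~\ref{TW} is a case of the Thompson-Wielandt theorem, see~\cite{Gar}. The count of neighbours in Lemma~\ref{twoarc} is the one in~\cite{BGS}, modified so that it also covers girth $4$.

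\subsection{Structure of the paper}
Section~\ref{players} fixes the notation and describes the exceptional graphs. Section~\ref{prelim}, on graphs with an invariant matching, contains the core of the argument. Theorems~\ref{main4} and~\ref{main3} are proved in Sections~\ref{sec4} and~\ref{sec3}.

\section{The objects}\label{players}

\subsection{Basic notions}
Graphs are finite and simple. If $g$ permutes a set $\Omega$, then $\Fix(\Omega,g)$ is the set of its fixed points and $\fpr(\Omega,g)=|\Fix(\Omega,g)|/|\Omega|$. An edge fixed by an automorphism is either fixed pointwise or \textbf{inverted}. An \textbf{$\ell$-arc} is a walk $(v_0,\ldots,v_\ell)$ with $v_{i-1}\ne v_{i+1}$ for $0<i<\ell$, and an \textbf{arc} is a $1$-arc.

For $G\le\Aut(\Gamma)$, we write $G_{uv}$ and $G_{\{u,v\}}$ for the pointwise and the setwise stabilizer of an edge $\{u,v\}$, and $G_v^{[1]}$ for the kernel of $G_v$ on the neighbourhood $\Gamma(v)$. The group induced by $G_v$ on $\Gamma(v)$ is the \textbf{local group}. The largest normal $q$-subgroup of a group $X$ is $O_q(X)$.

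In a regular graph of valency at least $3$, a matching contains at most a third of the edges. Hence, in such a graph,
\begin{equation}\label{fixarc}
\text{if $\fpr(E\Gamma,g)>1/3$, then $g$ fixes a $2$-arc pointwise.}
\end{equation}

\subsection{Praeger-Xu graphs and their splittings}
For $r\ge3$, the digraph $\vec C(r,1)$ has vertex set $\mathbb Z_r\times\mathbb Z_2$ and an arc from $(x,i)$ to $(x+1,j)$ for all $x,i,j$. The \textbf{line digraph} of a digraph $D$ has the arcs of $D$ as vertices, with an arc from $(u,v)$ to each $(v,w)$. Let $\vec C(r,s+1)$ be the line digraph of $\vec C(r,s)$. Thus the vertices and the arcs of $\vec C(r,s)$ are the directed walks of $\vec C(r,1)$ with $s$ and with $s+1$ vertices, respectively. The \textbf{Praeger-Xu graph} $C(r,s)$ is the underlying graph of $\vec C(r,s)$, see~\cite{Pra,PX}. We allow every $s\ge1$; the customary restriction $s\le r-1$ follows from the inequalities in the theorems.

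The \textbf{Split Praeger-Xu graph} $SC(r,s)$ has two vertices $v_-,v_+$ for each vertex $v$ of $\vec C(r,s)$. Its edges are the pairs $\{v_-,v_+\}$, which form the \textbf{standard matching}, and the pairs $\{v_+,w_-\}$ with $(v,w)$ an arc. Contracting the standard matching gives $C(r,s)$.

Let $\tau_x$ be the automorphism of $\vec C(r,1)$ that swaps $(x,0)$ and $(x,1)$ and fixes the other vertices, and let $K=\langle\tau_x\mid x\in\mathbb Z_r\rangle$. This group acts on all the graphs just defined.

\begin{lem}\label{PXcount}
Let $1\ne g\in K$. If $\fpr(EC(r,s),g)>1/3$, then $3s<2r-3$. If $\fpr(ESC(r,s),g)>1/3$, then $3s<2r-2$. For $g=\tau_x$, both converses hold.
\end{lem}
\begin{proof}
In neither graph does $g$ invert an edge. Choose $x$ such that $g$ swaps $(x,0)$ and $(x,1)$. A directed walk fixed by $g$ avoids these two vertices, and the proportion of directed walks with $j$ vertices that avoid them is $\max(r-j,0)/r$. So no edge is fixed if $s\ge r$. If $s<r$, the two ratios are at most
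\[
\frac{r-s-1}{r}\qquad\text{and}\qquad\frac13\cdot\frac{r-s}{r}+\frac23\cdot\frac{r-s-1}{r},
\]
with equality for $g=\tau_x$. Comparing with $1/3$ gives the result.
\end{proof}

\begin{rem}\label{slip}
The graph $SC(3,1)$ is vertex-transitive, $\tau_0$ fixes $8$ of its $18$ edges, and no other $SC(r,s)$ has $12$ vertices. So Theorem~\ref{main3} would be false with the condition $3s<2r-3$.
\end{rem}

\section{Preliminary results}\label{prelim}

\subsection{Alternating walks}

\begin{de}
A \textbf{matched triple} $(\Delta,\cM,G)$ consists of a connected $3$-valent graph $\Delta$, a complete matching $\cM$ of $\Delta$, and a group $G\le\Aut(\Delta)$ preserving $\cM$, such that either $G$ is vertex-transitive, or $\Delta$ is bipartite and its two parts are the orbits of $G$.
\end{de}

Throughout this section, $(\Delta,\cM,G)$ is a matched triple and $n=|V\Delta|$. We write $u'$ for the partner of $u$ in $\cM$, so that $G_u=G_{u'}$. The set $\cF=E\Delta\setminus\cM$ is a disjoint union of cycles, the \textbf{$\cF$-cycles}. Every edge meets every $G$-orbit on vertices, so $G$ is transitive on $\cM$ and on the $\cF$-cycles. Let $k\ge3$ be the common length of these cycles.

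A \textbf{cell} is an edge of $\cM$ or an $\cF$-cycle. Each edge belongs to exactly one cell, and an element of $G$ fixing an edge pointwise fixes its cell pointwise.

A walk is \textbf{alternating} if its edges lie alternately in $\cM$ and in $\cF$, starting with either. Its \textbf{rank} is the number of its steps along $\cF$. If $v,w$ are the $\cF$-neighbours of $u$, then $v',w'$ are the \textbf{successors} of $u$. They lie in the $G$-orbit of $u$, and every vertex is a successor of exactly two vertices. A \textbf{$j$-chain} is a sequence $(w_0,\ldots,w_j)$ in which each term is a successor of the previous one. It traces the alternating walk $(w_0,w_1',w_1,\ldots,w_j',w_j)$ of rank $j$.

\begin{lem}\label{regular}
There is an integer $t\ge0$ such that the pointwise stabilizer in $G$ of every alternating walk of rank $j\le t$ has order $2^{t-j}$.
\end{lem}
\begin{proof}
A $G$-orbit $O$ on vertices contains $2^j|O|$ chains with $j$ steps. Let $t$ be maximal such that $G$ is transitive on the $t$-chains in $O$, and let $x\in G$ fix one of them, say $(w_0,\ldots,w_t)$. By maximality, $x$ cannot swap the two successors of $w_t$, so it fixes them. Shifting the chain and repeating, we see that $x$ fixes pointwise the set $R$ of vertices reachable by chains from $w_t$.

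The set $R$ is closed under successors. Since each vertex has two successors and two predecessors, counting shows that $R$ is closed under predecessors. Thus $R\cup R'$ is closed under adjacency in $\Delta$, and $x=1$.

Hence $|G|=2^t|O|$, and a $j$-chain in $O$ with $j\le t$ has stabilizer of order $2^{t-j}$. All vertex-orbits have the same size, so $t$ does not depend on $O$. Finally, adding or deleting an edge of $\cM$ at an end of a walk does not change its stabilizer.
\end{proof}

We keep this meaning of $t$. The next lemma is the heart of the proof.

\begin{lem}\label{key}
Assume $k\ne4$. Let $(u_0,\ldots,u_\ell)$ be an alternating walk of rank at most $t$, with $\ell\ge1$. If $y\in G$ fixes $u_\ell$ and stabilizes setwise the cell of $\{u_0,u_1\}$, then $y$ fixes $u_1,\ldots,u_\ell$.
\end{lem}
\begin{proof}
We use induction on $\ell$, for all walks and all elements of $G$ at once. The case $\ell=1$ is trivial. Let $\ell\ge2$. If $y$ fixes $u_{\ell-1}$, induction applies, so suppose that it does not. Then the cell $Z$ of $\{u_{\ell-1},u_\ell\}$ is an $\cF$-cycle. Label $Z$ cyclically by $\mathbb Z_k$, with $u_\ell=0$ and $u_{\ell-1}=1$. Then $y$ acts on $Z$ as $i\mapsto-i$.

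By Lemma~\ref{regular}, some $x\in G$ fixes $u_0,\ldots,u_{\ell-1}$ and moves $u_\ell$. It acts on $Z$ as $i\mapsto2-i$. So $z=y^{-1}xy$ stabilizes $Z$ and acts on it as $i\mapsto-2-i$. Since $k$ does not divide $4$, the element $z$ moves $u_{\ell-1}$.

On the other hand, the cell of $\{u_0,u_1\}$ is fixed pointwise by $x$ and setwise by $y$, and hence pointwise by $z$. In particular, $z$ fixes $u_1$. The inductive hypothesis, applied to $z$ and to the reversed walk $(u_\ell,u_{\ell-1},\ldots,u_1)$, shows that $z$ fixes $u_{\ell-1}$. This is a contradiction.
\end{proof}

\subsection{Counting fixed vertices and edges}
For the rest of this section,
\begin{equation}\label{hyp}
\text{$g$ is a non-identity element of $G$ fixing some $\cF$-cycle pointwise.}
\end{equation}
The words fixed, moved, inverted and invariant refer to $g$. Lemma~\ref{regular} gives $t\ge2$. Moreover,
\begin{equation}\label{nochord}
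\text{no edge of $\cM$ has both ends on the same $\cF$-cycle.}
\end{equation}
Indeed, if one did, then all would, so there would be a single $\cF$-cycle and $g=1$.

Let $f$ be the number of fixed vertices, $b$ the number of inverted edges on $\cF$-cycles without fixed vertices, and $c$ the number of inverted edges in $\cM$. On an $\cF$-cycle with a fixed vertex, $g$ acts either trivially or as a reflection fixing at most one edge. Therefore
\begin{equation}\label{edges}
|\Fix(\cF,g)|\le f+b,\qquad|\Fix(\cM,g)|=f/2+c.
\end{equation}

\begin{lem}\label{count}
If $k\ne4$, then $f+b+c\le n/3$.
\end{lem}
\begin{proof}
Let $p_j(u)$ be the proportion of the $j$-chains starting at $u$ that end at a fixed vertex. If $v,w$ are the $\cF$-neighbours of $u$, then
\begin{equation}\label{rec}
p_{j+1}(u)=\tfrac12\bigl(p_j(v')+p_j(w')\bigr).
\end{equation}
Hence $\sum_up_j(u)=f$ for every $j$. We claim the following.
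\begin{enumerate}[(i)]
\item If $u$ is fixed, then $p_t(u)=0$.
\item If $u^g=u'$, then $p_j(u)=0$ for $j\le t$.
\item If $u$ is moved and its $\cF$-cycle is invariant, then $p_j(u')=0$ for $j<t$.
\item If $u$ is moved, then $p_j(u)\le1/2$ for $j\le t$.
\end{enumerate}
For (i) and (ii), apply Lemma~\ref{key} to the walks $(u',u,\ldots)$ traced by the chains from $u$. A fixed last vertex would force $g$ to fix the whole chain. In (i) this gives $g=1$, by Lemma~\ref{regular}, and in (ii) it gives $u^g=u$. For (iii), apply Lemma~\ref{key} in the same way to the walks $(v,u,u',\ldots)$ of rank $j+1$, where $v$ is an $\cF$-neighbour of $u$.

We prove (iv) by induction on $j$, starting from $p_0(u)=0$. If both $\cF$-neighbours $v,w$ of $u$ are moved, then so are $v',w'$, and we use~\eqref{rec}. If $v$, say, is fixed, then $g$ acts on the $\cF$-cycle of $u$ as the reflection at $v$. This reflection moves $w$, because $k\ne4$. So $p_{j-1}(w')=0$ by (iii), and $p_j(u)\le1/2$.

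Give each moved vertex $u$ the weight $1-2p_t(u)$. The weights are non-negative by (iv), and by (i) their sum is $(n-f)-2f=n-3f$. It remains to find a total weight of at least $3b+3c$.

Consider an $\cF$-cycle contributing to $b$. On it, $g$ acts as a reflection without fixed vertices. So exactly two of its edges are inverted and $k$ is even, whence $k\ge6$. By (iii) and~\eqref{rec}, all its vertices have weight $1$. These cycles therefore carry weight at least $3b$.

Now let $I=\{u\mid u^g=u'\}$. By (ii), $I$ has weight $|I|=2c$. By~\eqref{nochord}, the $\cF$-cycles meeting $I$ are not invariant. So they have no fixed vertices, and they are different from the cycles just considered. No edge $\{u,v\}\in\cF$ lies inside $I$. Otherwise $\{u',v'\}=\{u,v\}^g\in\cF$, and the alternating walks $(u,v,v')$ and $(u,v,v',u')$ have the same stabilizer, contrary to Lemma~\ref{regular} and $t\ge2$. Finally, let $u$ lie on an $\cF$-cycle meeting $I$, and let $v,w$ be its $\cF$-neighbours. By~\eqref{rec}, (ii) and (iv), the weight of $u$ is
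\[
\bigl(\tfrac12-p_{t-1}(v')\bigr)+\bigl(\tfrac12-p_{t-1}(w')\bigr)\ge\tfrac12\,|\{v,w\}\cap I|.
\]
So the $\cF$-neighbours of $I$ carry a further weight of at least $|I|$. Altogether, $n-3f\ge3b+4c$.
\end{proof}

\subsection{Recognizing the Split Praeger-Xu graphs}

\begin{lem}\label{recognize}
If $f+b+c>n/3$, then $\Delta$ can be identified with some $SC(r,s)$ in such a way that $\cM$ is the standard matching and $g\in K$.
\end{lem}
\begin{proof}
We use induction on $n$. By Lemma~\ref{count}, $k=4$. A \textbf{diagonal} is a pair of opposite vertices of an $\cF$-cycle, and $[u]$ denotes the diagonal containing $u$.

Suppose first that two edges of $\cM$ join the same two diagonals. As $G$ is transitive on $\cM$, every diagonal is then matched onto another one. By connectedness, the diagonals can be arranged cyclically as $X_0^-,X_0^+,\ldots,X_{r-1}^-,X_{r-1}^+$, where $\cM$ matches $X_i^-$ with $X_i^+$, and $X_i^+\cup X_{i+1}^-$ is an $\cF$-cycle. By~\eqref{hyp}, $g$ fixes pointwise the two diagonals of an $\cF$-cycle, together with their partners. Thus $g$ stabilizes every diagonal, and $r\ge3$ because $g\ne1$. This says that $\Delta=SC(r,1)$ and $g\in K$.

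Otherwise, define a graph $\Delta^*$ on the $n/2$ diagonals, with edge set $\cM^*\cup\cF^*$. Here $\cM^*$ joins the two diagonals of each $\cF$-cycle, and $\cF^*$ has one edge $\{[u],[u']\}$ for each $\{u,u'\}\in\cM$. By~\eqref{nochord} and our assumption, $\Delta^*$ is simple. It is also connected and $3$-valent. The map $u\mapsto([u],[u'])$ identifies $V\Delta$, together with its $G$-action, with the set of arcs along $\cF^*$. Under this identification, two arcs are $\cM$-partners when they are reverses of each other, and are $\cF$-neighbours when their initial vertices are $\cM^*$-partners.

In particular, $G$ is faithful on $\Delta^*$. If $G$ has two orbits on $V\Delta$, then each diagonal lies in one of them, and adjacent diagonals lie in different ones. So $(\Delta^*,\cM^*,G)$ is a matched triple. It satisfies~\eqref{hyp}, since $g$ fixes a vertex of $\Delta$, that is, an arc along $\cF^*$. Let $f^*,b^*,c^*$ be its parameters. By~\eqref{edges},
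\[
f+c\le2|\Fix(\cM,g)|=2|\Fix(\cF^*,g)|\le2(f^*+b^*).
\]
Also $b\le2c^*$, because an $\cF$-cycle contributing to $b$ contributes $2$ and has its diagonals swapped. Hence $f^*+b^*+c^*>|V\Delta^*|/3$. By induction, $\Delta^*=SC(r,s)$, with $\cM^*$ standard and $g\in K$.

For each arc $e=(v,w)$ of $\vec C(r,s)$, put $e_-=(v_+,w_-)$ and $e_+=(w_-,v_+)$. These are the vertices of $\Delta$. The $\cM$-partner of $e_+$ is $e_-$, and its $\cF$-neighbours are the $h_-$ with $h$ an arc leaving $w$. Since $\vec C(r,s+1)$ is the line digraph of $\vec C(r,s)$, we obtain $\Delta=SC(r,s+1)$, with $\cM$ standard and $g$ acting as the same element of $K$.
\end{proof}

\section{Proof of Theorem~\ref{main4}}\label{sec4}

\subsection{Proof of Theorem~\ref{main4} in the $2$-arc-transitive case}

\begin{lem}\label{TW}
Let $G$ be a $2$-arc-transitive group of automorphisms of a connected $4$-valent graph $\Gamma$, and let $\{u,v\}$ be an edge. Then $N=G_u^{[1]}\cap G_v^{[1]}$ contains no involution.
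\end{lem}
\begin{proof}
By connectedness, $G=\langle G_v,G_{\{u,v\}}\rangle$. So a subgroup of $G_v$ normalized by both $G_v$ and $G_{\{u,v\}}$ is trivial. Fixing one neighbourhood at a time gives a subnormal series of $G_{uv}$ whose factors embed in $S_3$. So $G_{uv}$ is soluble and, being non-trivial, has $Q=O_q(G_{uv})\ne1$ for some prime $q$.

If $Q\le G_v^{[1]}$, then $Q=O_q(G_v^{[1]})$ is normalized by $G_v$ and by $G_{\{u,v\}}$, which is impossible. Hence $Q$ acts non-trivially on the three points of $\Gamma(v)\setminus\{u\}$. As $G_{uv}$ is transitive on them and normalizes $Q$, the group $Q$ is transitive on them too, and $q=3$.

Take $w\in\Gamma(v)\setminus\{u\}$. By arc-transitivity, $P=O_3(G_{vw})$ is transitive on $\Gamma(v)\setminus\{w\}$, so $G_v=\langle G_{uv},P\rangle$. Since $N\unlhd G_v^{[1]}\unlhd G_{vw}$, the group $N$ is subnormal of odd index in $NP$. It therefore contains every involution of $NP$. The subgroup generated by the involutions of $N$ is thus normalized by $P$ and by $G_{\{u,v\}}$, and hence also by $G_v$. So it is trivial.
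\end{proof}

Since $K_{4,4}\cong C(4,1)$ and $3\cdot1<2\cdot4-3$, the next lemma proves Theorem~\ref{main4} for $2$-arc-transitive graphs. We include valency $3$ for use in Section~\ref{sec3}.

\begin{lem}\label{twoarc}
Let $\Gamma$ be a connected $2$-arc-transitive graph of valency $d\in\{3,4\}$, and let $g\ne1$ be an automorphism with $\fpr(E\Gamma,g)>1/3$. Then $\Gamma\cong K_5$ or $\Gamma\cong K_{4,4}$.
\end{lem}
\begin{proof}
Let $G=\Aut(\Gamma)$. Passing to a power, we may assume that $g$ has prime order $p$. By~\eqref{fixarc} and connectedness, some fixed vertex has both a fixed and a moved neighbour. So $p\le d-1$.

If $\Gamma$ has a triangle, then it is complete by $2$-arc-transitivity, and~\eqref{fixarc} excludes $K_4$. So assume that $\Gamma$ has no triangles. Any two vertices at distance $2$ have the same number $\mu$ of common neighbours. If $\mu=d$, then $\Gamma\cong K_{d,d}$. For $K_{3,3}$, statement~\eqref{fixarc} forces $g$ to be a transposition, which fixes only $3$ edges out of $9$. It remains to rule out $\mu<d$.

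Let $X$ be the subgraph induced on the fixed vertices, let $n_j$ be the number of its vertices of valency $j$, and let $i$ be the number of inverted edges. If a moved vertex $u$ has a fixed neighbour, then $u$ and $u^g$ are at distance $2$. So $u$ lies on no inverted edge, and $u$ has at most $\mu$ fixed neighbours. Counting the ends of inverted edges, the fixed vertices and their moved neighbours, we get
\[
|V\Gamma|\ge2i+\sum_j\Bigl(1+\frac{d-j}{\mu}\Bigr)n_j.
\]
The hypothesis on $g$ reads $6i+3\sum_jjn_j>d|V\Gamma|$. As $d\ge3$, it follows that
\begin{equation}\label{local}
\sum_j\Bigl(3j-d-\frac{d(d-j)}{\mu}\Bigr)n_j>0.
\end{equation}
For $j\le d-2$ the coefficient is at most $4j-2d\le0$, and clearly $n_{d-1}=0$. Thus $n_d>0$, and so $G_v^{[1]}\ne1$ for every vertex $v$.

Suppose $1<\mu<d$, so that $\mu\in\{2,d-1\}$. Then $G_v$ is transitive on the $\mu$-subsets of $\Gamma(v)$. There are $d(d-1)/\mu$ of these, and this is also the number of vertices $w$ at distance $2$ from $v$. So $w\mapsto\Gamma(w)\cap\Gamma(v)$ is a bijection between the two sets, and $G_v^{[1]}$ fixes every such $w$. Hence $G_v^{[1]}\le G_u^{[1]}$ whenever $u$ and $v$ are adjacent, and $G_v^{[1]}=1$ by connectedness, a contradiction. Therefore $\mu=1$, and~\eqref{local} gives
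\begin{equation}\label{final}
n_3>n_1\quad\text{if }d=3,\qquad\qquad8n_4>13n_1+6n_2\quad\text{if }d=4.
\end{equation}

\smallskip
\noindent\textsc{Case $p=d-1$.} All valencies in $X$ are $1$ or $d$, and $n_d>n_1$ by~\eqref{final}. So $X$ has average valency greater than $2$ and contains a cycle. As $g\ne1$, the component of $X$ containing this cycle has a vertex $v$ of valency $1$. Going round the cycle and then along a shortest path to $v$, we find, for every $\ell\ge1$, an $\ell$-arc of $X$ ending at $v$. Its $d-1$ extensions beyond $v$ are permuted cyclically by $g$. So, if $G$ is $\ell$-arc-transitive, then it is $(\ell+1)$-arc-transitive. Thus $G$ is $\ell$-arc-transitive for all $\ell$, which is impossible since $G$ is finite.

\smallskip
\noindent\textsc{Case $p=2$ and $d=4$.} All valencies in $X$ are $0$, $2$ or $4$, and $4n_4>2n_2$ by~\eqref{final}. So two vertices of valency $4$ in $X$ are adjacent. This contradicts Lemma~\ref{TW}.
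\end{proof}

\subsection{Proof of Theorem~\ref{main4} in the remaining case}
Suppose that $G=\Aut(\Gamma)$ is not $2$-arc-transitive, and let $1\ne g\in G$ satisfy $\fpr(E\Gamma,g)>1/3$.

The four edges at each vertex can be divided into two pairs in a $G$-invariant way. Indeed, if $G$ is arc-transitive, then the local group is transitive but not $2$-transitive of degree $4$, and hence imprimitive. We choose a system of two blocks at one vertex and transport it by $G$. If $G$ is not arc-transitive, then an orbit on arcs is an invariant orientation with in- and out-valency $2$. We then pair the two incoming edges and the two outgoing edges.

Split each vertex of $\Gamma$ into two adjacent vertices, each keeping one of the two pairs. Let $\Delta$ be the resulting graph and $\cM$ the set of new edges. Then $(\Delta,\cM,G)$ is a matched triple, with one vertex-orbit in the first case and two in the second. The set $\cF$ is identified with $E\Gamma$, and has $n=|V\Delta|$ elements. By~\eqref{fixarc}, $g$ satisfies~\eqref{hyp}, and by~\eqref{edges},
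\[
f+b\ge|\Fix(E\Gamma,g)|>n/3.
\]
Lemma~\ref{recognize} gives $\Delta=SC(r,s)$, with $\cM$ standard and $g\in K$. Contracting $\cM$, we get $\Gamma=C(r,s)$, and Lemma~\ref{PXcount} gives $3s<2r-3$.\qed

\begin{rem}\label{sharp}
The following graphs go back to Gardiner and Praeger~\cite{GP}. Let $m\ge3$ be odd, and let $(e_i)_{i\in\mathbb Z_m}$ be the standard basis of $\mathbb Z_3^m$. On $\mathbb Z_3^m\times\mathbb Z_m$, join $(a,i)$ to $(a\pm e_i,i+1)$. This $4$-valent graph is connected, since $(a,i)$ and $(a+2e_i,i)$ have a common neighbour. The translations, the sign changes of coordinates, and the simultaneous cyclic shift of the coordinates and of $i$ generate a vertex- and edge-transitive group. The graph has odd order, so it is not a Praeger-Xu graph.

Changing the sign of the coordinate $a_0$ fixes the edges from $(a,i)$ to $(a\pm e_i,i+1)$ exactly when $i\ne0$ and $a_0=0$. The proportion of fixed edges is therefore $(m-1)/(3m)$. This exceeds $1/4$ for $m\ge5$ and tends to $1/3$.
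\end{rem}

\section{Proof of Theorem~\ref{main3}}\label{sec3}
Let $G=\Aut(\Gamma)$, and let $1\ne g\in G$ satisfy $\fpr(E\Gamma,g)>1/3$. By~\eqref{fixarc}, $g$ fixes a $2$-arc. If the local group had order $1$ or $3$, connectedness would force $g=1$. By Lemma~\ref{twoarc}, the local group is not $S_3$. So it has order $2$, and each $G_u$ fixes a unique neighbour $u'$ of $u$. Comparing orders gives $G_u=G_{u'}$, and hence $u''=u$. Thus the edges $\{u,u'\}$ form a $G$-invariant complete matching $\cM$, and $(\Gamma,\cM,G)$ is a matched triple.

A $2$-arc contains an edge of $\cF$, so $g$ satisfies~\eqref{hyp}. With $n=|V\Gamma|$, we obtain from~\eqref{edges} that
\[
\frac n2=\frac{|E\Gamma|}{3}<|\Fix(E\Gamma,g)|\le\frac32f+b+c\le\frac32(f+b+c).
\]
By Lemma~\ref{recognize}, $\Gamma=SC(r,s)$ with $g\in K$, and Lemma~\ref{PXcount} gives $3s<2r-2$.\qed

\begin{thebibliography}{BGS23}

\bibitem[BGS23]{BGS} M.~Barbieri, V.~Grazian and P.~Spiga, \emph{On the number of fixed edges of automorphisms of vertex-transitive graphs of small valency}, J. Algebraic Combin. \textbf{57} (2023), 329--348; arXiv:2202.11434.

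\bibitem[BSS26]{BSS} M.~Barbieri, L.~Sabatini and P.~Spiga, \emph{The base size of vertex-transitive cubic graphs}, arXiv:2605.18293 (2026).

\bibitem[Gar73]{Gar} A.~Gardiner, \emph{Arc transitivity in graphs}, Quart. J. Math. Oxford (2) \textbf{24} (1973), 399--407.

\bibitem[GP94]{GP} A.~Gardiner and C.~E. Praeger, \emph{A characterization of certain families of $4$-valent symmetric graphs}, European J. Combin. \textbf{15} (1994), 383--397.

\bibitem[MN01]{MN} D.~Maru\v{s}i\v{c} and R.~Nedela, \emph{Partial line graph operator and half-arc-transitive group actions}, Math. Slovaca \textbf{51} (2001), 241--257.

\bibitem[Pot09]{Pot} P.~Poto\v{c}nik, \emph{A list of $4$-valent $2$-arc-transitive graphs and finite faithful amalgams of index $(4,2)$}, European J. Combin. \textbf{30} (2009), 1323--1336.

\bibitem[PS21a]{PSa} P.~Poto\v{c}nik and P.~Spiga, \emph{On the number of fixed points of automorphisms of vertex-transitive graphs}, Combinatorica \textbf{41} (2021), 703--747; arXiv:1909.05456.

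\bibitem[PS21b]{PSb} P.~Poto\v{c}nik and P.~Spiga, \emph{On the minimal degree of a transitive permutation group with stabilizer a $2$-group}, J. Group Theory \textbf{24} (2021), 619--634.

\bibitem[PSV13]{PSV} P.~Poto\v{c}nik, P.~Spiga and G.~Verret, \emph{Cubic vertex-transitive graphs on up to $1280$ vertices}, J. Symbolic Comput. \textbf{50} (2013), 465--477.

\bibitem[Pra89]{Pra} C.~E. Praeger, \emph{Highly arc transitive digraphs}, European J. Combin. \textbf{10} (1989), 281--292.

\bibitem[PX89]{PX} C.~E. Praeger and M.-Y. Xu, \emph{A characterization of a class of symmetric graphs of twice prime valency}, European J. Combin. \textbf{10} (1989), 91--102.

\bibitem[Tut47]{Tut} W.~T. Tutte, \emph{A family of cubical graphs}, Proc. Cambridge Philos. Soc. \textbf{43} (1947), 459--474.

\end{thebibliography}

\end{document}
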